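\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\acvf{\operatorname{ACVF}}
\def\dcl{\operatorname{dcl}}
\def\res{\operatorname{res}}
\def\aut{\operatorname{Aut}}
\def\trdeg{\operatorname{trdeg}}
\def\alg{\mathrm{alg}}
\newcommand{\OO}{\mathcal O}

\title{Equivariant Retractions via Ramification Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

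\begin{abstract}
Hils, Hrushovski and Simon proved that the stable completion of a semi-abelian variety over any valued field has a pro-definable equivariant strong deformation retraction onto a group internal to the value group. We give a direct proof. The retraction is convolution with the generic types of the higher ramification groups of a single valuation, and Hensel's lemma identifies these groups, as sets, with polydiscs. Neither the retraction theorem of Hrushovski and Loeser nor definable compactness is used.

The same argument contracts the stable completion of every connected stably dominated definable subgroup of an algebraic group, with no assumption on commutativity or on the characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Hrushovski and Loeser \cite{HrLo} attach to a variety $V$ over a valued field its \emph{stable completion} $\widehat V$, the pro-definable space of stably dominated types on $V$. It plays the role of the Berkovich analytification, but the value group $\Gamma$ may have any rank. Their main theorem retracts $\widehat V$, for $V$ quasi-projective, onto a $\Gamma$-internal set.

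Hils, Hrushovski and Simon \cite{HHS} obtained an equivariant retraction for a semi-abelian variety $S$ over a valued field $F$. Their statement refers to the unique exact sequence of definable groups
\begin{equation}\label{eq:Decomp}
0\rightarrow N\rightarrow S\xrightarrow{\ \pi\ }\Lambda\rightarrow 0
\end{equation}
in which $N$ is stably dominated and connected and $\Lambda$ is $\Gamma$-internal. Write $p_e$ for the type of the identity and $p_N$ for the generic type of $N$. The purpose of this paper is to give a simpler proof of their main theorem.

\begin{theoremA}[Theorem~\ref{T:Semiabelian}]
Let $S$ be a semi-abelian variety over a valued field $F$. There is an $S$-equivariant $F$-definable special\footnote{The nine conditions this word stands for are listed in Definition~\ref{D:Special}.} deformation retraction $\rho:[0,\infty]\times\widehat S\to\widehat S$ whose final image $\Sigma$ is put in definable bijection with $\Lambda$ by $\pi$. For every $t<\infty$, the type $\rho(t,p_e)$ is the generic type of a definable subgroup $N_t\leq N$ which is connected, strongly stably dominated and Zariski dense in $S$.
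\end{theoremA}

As in \cite{HHS}, the retraction is convolution with a path $(q_t)$ of generic types of subgroups, joining $p_e$ to $p_N$. The difficulty is to find the path. In \cite{HHS} one shows that $\widehat N$ is definably compact, obtains some path from the smooth case of the main theorem of \cite{HrLo}, and averages it by an indecomposability theorem from \cite{HrRi}. Further results of \cite{HrRi} then show that the groups so obtained are definable. A second construction in \cite{HHS}, through maximal $\OO/t\OO$-internal quotients, is limited to equicharacteristic $0$ and also uses definable compactness. We know of no other proof.

We avoid these steps by writing the groups down. Let $G$ be the Zariski closure of $N$. The type $p=p_N$ is a valuation $v_p$ on the function field of $G$, and the translations $f^g(y)=f(yg)$, for $g\in N$, preserve it. We take the higher ramification groups of this action:
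\begin{equation}\label{eq:Nt}
N_t=\{g\in N\mid v_p(f^g-f)\geq v_p(f)+t\ \text{ for all rational functions $f$ on $G$}\}.
\end{equation}
For $N=(\OO,+)$ this gives $t\OO$. For $N=\mathrm{GL}_n(\OO)$ and $t>0$ it gives the kernel of reduction modulo $t\OO$. The general case looks the same: for suitable rational functions $x=(x_1,\ldots,x_d)$ and a generic $a\in N$, the single map
\[g\mapsto x(ag)-x(a)\]
is a bijection from $N_t$ onto the polydisc $(t\OO)^d$ for every $t>0$. Definability, connectedness, strong stable domination and continuity are all read off from this bijection. Commutativity plays no part, so we also get the next two results. In \cite{HHS} they are proved when $N$ is commutative or $F$ has equicharacteristic $0$.

\begin{theoremB}[Theorem~\ref{T:Path}]
Let $N$ be a connected stably dominated $F$-definable subgroup of an algebraic group over $F$. The groups $N_t$ are definable, normal in $N$, connected and strongly stably dominated, and Zariski dense in $N$ for $t<\infty$. Their generic types form an $F$-definable path $q:[0,\infty]\to\widehat N$ with $q_0=p_N$ and $q_\infty=p_e$.
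\end{theoremB}

\begin{theoremC}[Corollary~\ref{C:Contract}]
For any such $N$, there is an $N$-equivariant $F$-definable special deformation retraction of $\widehat N$ onto $\{p_N\}$.
\end{theoremC}

Several of the ideas come from earlier work. Retracting by convolution goes back to Berkovich \cite[Chapters 5 and 6]{Ber}, and ramification groups of general valuations are classical \cite[Chapter VI]{ZaSa}. The introduction of \cite{HHS} observes that a suitable group scheme over $\OO$ would supply a chain of congruence subgroups. Halevi \cite{Hal} constructs smooth group schemes for stably dominated groups under a finite generation hypothesis, and Kaib and Werner \cite{KaWe} construct N\'eron models of semi-abelian varieties in higher rank. Formula \eqref{eq:Nt} requires no model, only the valuation ring of $v_p$. Moving a point through growing polydiscs in \'etale coordinates is also the idea of the inflation homotopy of \cite{HrLo}. Lemmas~\ref{L:Orth}, \ref{L:Residual}, \ref{L:Free}, \ref{L:Embed} and \ref{L:Decomp} are known. We attribute them where they occur, and we prove each of them so that no work is left in the references.

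Besides textbook algebra and o-minimality, we use only the basic facts on $\acvf$ recalled in Subsection~\ref{Sub:Types}, with one exception. To know that the sequence \eqref{eq:Decomp} in the statement exists, we quote the case of abelian varieties from \cite{HrRi}, as is done in \cite{HHS}. That result does not enter the construction of the retraction.

Section~\ref{S:Prelim} fixes notation and provides orthogonal bases. Section~\ref{S:Path} proves Theorem~B, and Section~\ref{S:Retract} deduces Theorems~A and~C.

\section{Collecting the tools}\label{S:Prelim}
We work in a monster model $K$ of $\acvf$, with valuation $v:K\to\Gamma_\infty=\Gamma\cup\{\infty\}$, valuation ring $\OO$ and residue field $k$. We put $t\OO=\{c\mid v(c)\geq t\}$. Subfields of $K$ are small and may be trivially valued, but $M$ and $M'$ always denote models. The residue field of $F$ is $k_F$, and a bar denotes a residue. Varieties are identified with their $K$-points.

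\subsection{Stably dominated types and groups}\label{Sub:Types}
By quantifier elimination, the type of a point $a$ of an affine variety $U$, over a field $F$ and any parameters from $\Gamma$, is determined by the values $v(f(a))$ for $f\in F[U]$. The group $\Gamma$ is a pure divisible ordered abelian group and $k$ is a pure algebraically closed field. Both are stably embedded, and $k$ is not $\Gamma$-internal.

\begin{fact}\label{F:Basic}\mbox{}
\begin{enumerate}
\item \textup{(\cite{HHM}, \cite[Chapter 2]{HrLo})} A global definable type is stably dominated if and only if every definable map to a $\Gamma$-internal set is constant on it. Such types are preserved by definable maps and by $\otimes$. They are \emph{symmetric}: $r(y)\otimes r'(z)=r'(z)\otimes r(y)$.
\item \textup{(\cite[Proposition 8.1.2]{HrLo})} An $M$-definable type $r$ on a variety is strongly stably dominated if and only if $\trdeg(M(a)/M)=\trdeg(k_{M(a)}/k_M)$ for $a\models r|M$.
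\item \textup{(\cite[Section 3]{HrRi})} A definable group $N$ is stably dominated and connected if and only if it carries a stably dominated type invariant under left translations. This type is then the unique generic type $p_N$, and it is also invariant under right translations.
\end{enumerate}
\end{fact}

Both degrees in (2) are additive in towers, and the second never exceeds the first. Hence strong stable domination is preserved by $\otimes$ and by morphisms of varieties.

We write $\widehat X$ for the set of stably dominated types on a definable set $X$, and $X^\#$ for the strongly stably dominated ones. A map $s\mapsto r_s$ into $\widehat X$ is pro-definable if, for each formula $\phi$, the condition $\phi(y,z)\in r_s(y)$ is definable in $(s,z)$. For $U$ affine, $r\in\widehat U$ and $f\in K[U]$, let $v_r(f)$ be the constant value of $v\circ f$ on $r$. The topology on $\widehat U$ is the coarsest one making all maps $r\mapsto v_r(f)$ continuous. For a general variety $V$, the sets $\widehat U$ with $U\subseteq V$ affine open form an open cover of $\widehat V$. Morphisms of varieties induce continuous maps. If $V$ is irreducible and $r$ is Zariski generic, then $v_r$ is a valuation on $K(V)$, and it determines $r$.

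For $t=v(c)\in\Gamma$, the generic type $\eta_t$ of the polydisc $(t\OO)^d$ is the unique type on it which $z\mapsto\res(z/c)$ sends to the generic type of $k^d$. It is given by
\begin{equation}\label{eq:Gauss}
v_{\eta_t}\Big(\sum c_\nu z^\nu\Big)=\min_\nu\big(v(c_\nu)+|\nu|t\big).
\end{equation}

\subsection{Orthogonal bases}
A \emph{valuation} on a $K$-vector space is a map $w$ to $\Gamma_\infty$ with $w(cf)=v(c)+w(f)$ and $w(f+f')\geq\min(w(f),w(f'))$. A family $(b_j)$ is \emph{orthogonal} if $w(\sum c_jb_j)=\min_j w(c_jb_j)$ for all $c_j\in K$. It is \emph{orthonormal} if moreover all $w(b_j)=0$. The next lemma is \cite[Lemma 6.2.2]{HrLo}.

\begin{lemma}\label{L:Orth}
Let $E\subseteq K$ be an algebraically closed field and $W$ a finite-dimensional $E$-vector space. Let $(w_\lambda)_{\lambda\in\Lambda}$ be an $E$-definable family of valuations on $W\otimes_EK$, with $\Lambda$ a $\Gamma$-internal set. Then there is a finite set $\mathcal B$ of bases of $W$ containing an orthogonal basis for each $w_\lambda$. Consequently, if $f_{b,j}$ are the coordinates of $f\in W\otimes_EK$ in the basis $b$, then
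\begin{equation}\label{eq:maxmin}
w_\lambda(f)=\max_{b\in\mathcal B}\min_j\big(v(f_{b,j})+w_\lambda(b_j)\big).
\end{equation}
\end{lemma}

\begin{proof}
We first show that in an $E$-definable family of closed balls with $\Gamma$-internal index set, every ball meets $E$. Suppose that a member $c+\beta\OO$ does not, where $\beta\in\Gamma_\infty$. By saturation there is $\beta'<\beta$ with $v(c-y)<\beta'$ for all $y\in E$. All points of $c+\beta'\OO$ then have the same type over $E\beta$. So every closed ball of radius $\beta$ inside $c+\beta'\OO$ belongs to the family. The set of these balls maps definably onto $k$, a contradiction.

By compactness it suffices to find a basis for one given $w=w_\lambda$. By induction, a hyperplane of $W$ has an orthogonal basis $b_1,\ldots,b_n$. Shrinking $\Lambda$, we may assume it is orthogonal for the whole family. Take $f\in W$ outside the hyperplane, and put $\theta(c)=w(f-\sum c_jb_j)$ for $c\in K^n$. By orthogonality, each nonempty set $\{\theta\geq\delta\}$ is a product of closed balls and copies of $K$. These balls vary in families indexed by $(\lambda,\delta)$, so the set meets $E^n$. Thus the sets $\{\theta\leq\theta(c)\}$ with $c\in E^n$ cover $K^n$. By compactness, $\theta$ attains a maximum at some $c\in E^n$.

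Put $b_0=f-\sum c_jb_j$. For $h$ in the $K$-span of $b_1,\ldots,b_n$ we have $w(b_0+h)\leq w(b_0)$, which forces $w(b_0+h)=\min(w(b_0),w(h))$. So $b_0,\ldots,b_n$ is orthogonal. Finally, each minimum in \eqref{eq:maxmin} is at most $w_\lambda(f)$, with equality for an orthogonal basis.
\end{proof}

If $E=M$ and $w$ is a single $M$-definable valuation, finite on $W\setminus\{0\}$, rescaling gives an orthonormal basis. In particular, let $p$ be a Zariski generic, stably dominated, $M$-definable type on an irreducible variety $V$ over $M$, and let $F'\supseteq M$ be a field. Then every element of $F'\otimes_MM(V)$ can be written as
\begin{equation}\label{eq:Expand}
\textstyle\sum c_if_i,\quad\text{with $c_i\in F'$ and $f_i\in M(V)$ orthonormal for $v_p$.}
\end{equation}
This yields the usual concrete form of stable domination.

\begin{corollary}\label{C:Dom}
In this situation, a realization $a$ of $p|M$ realizes $p|F'$ if and only if $k_{M(a)}$ and $k_{F'}$ are algebraically independent over $k_M$. In that case $k_{F'(a)}=k_{F'}k_{M(a)}$.
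\end{corollary}

\begin{proof}
We have $a\models p|F'$ if and only if $v(\sum c_if_i(a))=\min v(c_i)$ for all sums \eqref{eq:Expand}. Equivalently, for each orthonormal family, the residues of the $f_i(a)$ remain linearly independent over $k_{F'}$. Every finite subset of $k_{M(a)}$ lies in the $k_M$-span of such a family of residues. So the condition is linear disjointness, which over the algebraically closed field $k_M$ is the same as algebraic independence. For the last assertion, write an element of $F'(a)$ of valuation $0$ as a quotient of two such sums with $\min v(c_i)=0$.
\end{proof}

\section{An explicit definable group path}\label{S:Path}
Let $N$ be a connected stably dominated $F$-definable subgroup of an algebraic group $G$ over $F$, and let $p=p_N$. We may replace $F$ by the field $\dcl(F)\cap K$ and $G$ by the Zariski closure of $N$. The Zariski locus of $p$ is invariant under $N$, hence under $G$. So $G$ is irreducible and $p$ is Zariski generic.

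Put $d=\dim G$ and fix a model $M\supseteq F$. Let $\OO_p$ be the valuation ring of $v_p$ in $M(G)$, and let $\ell$ be its residue field. As $v_p(M(G))=v(M)$, every element of $M(G)$ is an $M$-multiple of a unit of $\OO_p$.

\subsection{Coordinates at the generic type}
The first lemma says that $p\in N^\#$. It is proved in \cite[Section 2.5]{HHS} using the stable quotient of $N$ from \cite{HrRi}. The variant below does without that quotient.

\begin{lemma}\label{L:Residual}
We have $\trdeg(\ell/k_M)=d$.
\end{lemma}

\begin{proof}
Let $u$ be a tuple from $\OO_p$ lifting a transcendence basis of $\ell/k_M$. Its length $d'$ is at most $d$. Take $a\models p|M$ and $b\models p|M(a)^{\alg}$. Then $ab\models p|M(b)$ and $a$ is rational over $M(ab,b)$. By Corollary~\ref{C:Dom}, $\bar u(a)$ is algebraic over $k_M(\bar u(ab),\bar u(b))$. Choose a formula $\phi(y,z)$ over $M$, true of $(a,b)$, which implies that $y\in N$ and that $\bar u(y)$ is algebraic over $k_M(\bar u(yz),\bar u(z))$.

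The set of $y$ such that $u(y)=u(a)$ and $\phi(y,z)\in p(z)$ contains $a$, and it is definable over the model $M'=M(u(a))^{\alg}$. So it has a point $a'$ in $M'$. Then $\phi(a',b)$ holds and $a'b\models p|M$. The $2d'$ elements $\bar u(a),\bar u(b)$ are algebraically independent over $k_M$, and they are algebraic over $k_M(\bar u(a'b),\bar u(b))$. Hence $\bar u(a'b),\bar u(b)$ are algebraically independent too, and $a'b\models p|M(b)$ by Corollary~\ref{C:Dom}. Multiplying by $b^{-1}$ gives $a'\models p|M$. Thus $d\leq\trdeg(M'/M)=d'$.
\end{proof}

It follows that $M(G)/M(u)$ is finite, so $\ell$ is finitely generated over the perfect field $k_M$. Fix $x=(x_1,\ldots,x_d)$ in $\OO_p$ lifting a \emph{separating} transcendence basis of $\ell/k_M$. On $M(x)$, the valuation $v_p$ is the Gauss valuation. Let $R$ be its valuation ring and $\kappa=k_M(\bar x)$ its residue field.

Let $v_p=v_1,\ldots,v_s$ be the extensions of the Gauss valuation to $M(G)$, with residue fields $\ell=\ell_1,\ldots,\ell_s$. Put $w=\min_iv_i$ and $B=\{w\geq0\}$. By the approximation theorem \cite[VI, \S7]{Bou}, the ring $\overline B=B/\{w>0\}$ equals $\prod\ell_i$, and $\OO_p$ is the localization of $B$ at the kernel of $B\to\ell$.

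The next lemma is a special case of the stability theorem of Grauert--Remmert and Kuhlmann \cite{Kuh}, and we use it as in \cite[Theorem 3.4]{KnKu}. Here it follows from the classical device of comparing a linear system with its reduction.

\begin{lemma}\label{L:Free}
The $R$-module $B$ is finite free, and $B\otimes_R\kappa=\prod\ell_i$.
\end{lemma}

\begin{proof}
Let $n=[M(G):M(x)]$ and $n'=\dim_\kappa\overline B$. Elements of $B$ with $\kappa$-independent images in $\overline B$ are orthonormal for $w$ over $M(x)$. If there are $n$ of them, they form an $R$-basis of $B$ and both assertions follow. So we must show that $n\leq n'$.

If $f\in M(G)$ has characteristic polynomial $Y^n+c_1Y^{n-1}+\cdots+c_n$ over $M(x)$, the Newton polygon gives $w(f)=\min_jv_p(c_j)/j$. The same holds over $K$, so this formula extends $w$ to a valuation on the vector space $K(G)$. For each finite-dimensional $M$-subspace $W\subseteq M(G)$, it is $M$-definable on $W\otimes_MK$. By Lemma~\ref{L:Orth}, $W$ has an orthonormal basis. Hence the image $\overline W$ of $W\cap B$ in $\overline B$ satisfies $\dim_{k_M}\overline W=\dim_MW$.

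Clearing denominators, choose a basis $b_1,\ldots,b_n$ of $M(G)/M(x)$ whose structure constants are polynomials in $x$, say of degree at most $\delta$. Let $W_m=\bigoplus_iM[x]_{\leq m-\delta}\,b_i$. For $f\in W_m\cap B$, each $c_j$ is a polynomial of degree at most $jm$ with integral coefficients. So, for a new variable $Z$, the element $\bar fZ^m$ is integral over the polynomial ring $P=k_M[Z,Z\bar x_1,\ldots,Z\bar x_d]$.

By Noether's theorem \cite[V, \S3.2]{Bou}, the integral closure of $P$ in $\prod\ell_i(Z)$ is a finite $P$-module, of rank $n'$. The spaces $\overline{W}_mZ^m$ therefore generate a finite graded $P$-module of rank at most $n'$. Its Hilbert function gives
\[n\binom{m-\delta+d}{d}=\dim\overline{W}_m\leq (n'+o(1))\frac{m^d}{d!}\qquad(m\to\infty),\]
and so $n\leq n'$.
\end{proof}

For $a\models p|M$ and $0<t\leq\infty$, put
\[D_t(a)=\{b\models p|M\ \mid\ v(f(b)-f(a))\geq v_p(f)+t\text{ for all }f\in M(G)\}.\]
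The condition says that the evaluation maps $\OO_p\to\OO$ at $a$ and at $b$ agree modulo $t\OO$.

\begin{lemma}\label{L:Chart}
The map $x$ is a bijection from $D_t(a)$ onto $x(a)+(t\OO)^d$.
\end{lemma}

\begin{proof}
Define $\alpha:\OO_p\to k$ by $\alpha(f)=\res f(a)$, and let $C$ be $\OO$ or $\OO/t\OO$.

\begin{claim*}
Every homomorphism $R\to C$ lifting $\alpha|_R$ extends uniquely to a homomorphism $\OO_p\to C$ lifting $\alpha$.
\end{claim*}

Since $C$ is henselian, Lemma~\ref{L:Free} shows that $B\otimes_RC$ is a product of local rings, each finite free over $C$. Extensions to $B$ lifting $\alpha$ correspond to $C$-algebra maps $C'\to C$, where $C'$ is the factor singled out by $\alpha$. Now $C'\otimes_Ck$ is a local factor of $\ell\otimes_\kappa k$, so it equals $k$ because $\ell/\kappa$ is separable. Thus $C'=C$, and there is exactly one extension to $B$. It sends elements outside $\ker\alpha$ to units, so it passes to $\OO_p$. This proves the claim.

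Clearly $x$ maps $D_t(a)$ into the polydisc. Conversely, a point $z$ of the polydisc has the same residue as $x(a)$. So evaluation at $z$ is a homomorphism $R\to\OO$, congruent modulo $t\OO$ to evaluation at $x(a)$. Its extension to $\OO_p$ fixes $\OO\cap M$ and preserves units, so it comes from an $M$-embedding of valued fields $M(G)\to K$. That is, it is evaluation at some $b\models p|M$ with $x(b)=z$. Uniqueness for $C=\OO/t\OO$ gives $b\in D_t(a)$. Uniqueness for $C=\OO$ shows that no other point of $D_t(a)$ maps to $z$.
\end{proof}

\subsection{Ramification groups}
For $t\in[0,\infty]$, define $N_t$ by \eqref{eq:Nt}, with $f$ ranging over $K(G)$. It is the kernel of the action of $N$ on the valuation ring of $(K(G),v_p)$ modulo the ideal $\{v_p\geq t\}$. So the $N_t$ form a decreasing chain of normal subgroups, from $N_0=N$ to $N_\infty=\{e\}$. The following proposition is the heart of the proof.

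\begin{proposition}\label{P:Coset}
For every $a\models p|M$ and $t>0$, we have $aN_t=D_t(a)$.
\end{proposition}

\begin{proof}
First, if $M'\supseteq M$ and $a\models p|M'$, then $D_t(a)$ is unchanged when $M$ is replaced by $M'$. Indeed, let $b\in D_t(a)$, and let $f=\sum c_if_i\neq0$ be as in \eqref{eq:Expand}, with $c_i\in M'$. Then
\[v(f(b)-f(a))\geq\min v(c_i)+t=v(f(a))+t,\]
that is, $f(b)/f(a)\in1+t\OO$. This passes to quotients, hence to all of $M'(G)^\times$, and it implies that $b\models p|M'$.

Next, for $g\in N$ and $a'\models p|M(g)$ we have
\begin{equation}\label{eq:Test}
g\in N_t\iff a'g\in D_t(a').
\end{equation}
Indeed, the right side says that the inequality in \eqref{eq:Nt} holds for all $f\in M(G)$. So it does not depend on the choice of $a'$, and by the first paragraph we may enlarge $M$ at will.

Now let $a\models p|M$ and $g\in N$ be arbitrary. Choose $c\models p|M(a,g)$ and put $M'=M(c)^{\alg}$. By symmetry $a\models p|M'$, so $ca\models p|M'$ as well. Left translation by $c$ is an automorphism of the valued field $(M'(G),v_p)$. Computing over $M'$, we get $cD_t(a)=D_t(ca)$. By right invariance $ca\models p|M(g)$, so \eqref{eq:Test} gives
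\[g\in N_t\iff cag\in D_t(ca)\iff ag\in D_t(a).\]
Since $D_t(a)\subseteq N=aN$, this proves the proposition.
\end{proof}

Fix $a\models p|M$ and put $\chi(g)=x(ag)-x(a)$. By Lemma~\ref{L:Chart} and Proposition~\ref{P:Coset}, $\chi$ maps $N_t$ bijectively onto $(t\OO)^d$ for each $t>0$. Applying them at $ag$ also gives
\begin{equation}\label{eq:Cosets}
\chi(gN_s)=\chi(g)+(s\OO)^d\qquad(g\in N_t,\ s\geq t>0).
\end{equation}

\subsection{Definability and continuity}

\begin{theorem}\label{T:Path}
The groups $N_t$ form an $F$-definable family of connected, strongly stably dominated, normal subgroups of $N$. For $t<\infty$, the generic type $q_t$ of $N_t$ is Zariski generic in $G$. The map $q:[0,\infty]\to N^\#$ is pro-$F$-definable and continuous, with $q_0=p_N$ and $q_\infty=p_e$.
\end{theorem}

\begin{proof}
\emph{Definability.} By Proposition~\ref{P:Coset}, the set $X=\{(t,g)\mid t>0,\ g\in N_t\}$ is $\infty$-definable. The definable map $(t,g)\mapsto(t,\chi(g))$ sends it bijectively onto a definable set $Y$. By compactness, some definable $X'\supseteq X$ still maps injectively into $Y$, and so $X'=X$. The family $(N_t)$ is thus definable. By \eqref{eq:Nt} it is $\aut(K/F)$-invariant, hence $F$-definable.

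\emph{Generic types.} The case $t=0$ is Lemma~\ref{L:Residual}, and $t=\infty$ is trivial. For $0<t<\infty$, let $q_t$ be the type on $N_t$ which $\chi$ sends to $\eta_t$. Its residual transcendence degree is $d$, so it is Zariski generic and strongly stably dominated. Choose $c$ with $v(c)=t$. By \eqref{eq:Cosets}, the fibers of the surjection
\[N_t\to k^d,\qquad g\mapsto\res(\chi(g)/c),\]
are the cosets of $\bigcup_{s>t}N_s$. A left translation of $N_t$ therefore induces a definable permutation of $k^d$. Such a permutation fixes the generic type of $k^d$, the only type of Morley rank $d$, and $q_t$ is the only type above it. So $q_t$ is left invariant. By Fact~\ref{F:Basic}(3), $N_t$ is connected with unique generic type $q_t$. The map $q$ is pro-definable by construction, and $\aut(K/F)$-invariant by uniqueness.

\emph{Continuity.} It suffices to treat the translated path $s\mapsto aq_s$. For $0<s<\infty$, the valuation $w_s=v_{aq_s}$ has two properties:
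\begin{enumerate}[(a)]
\item $w_s(f)=v_p(f)$ and $w_s(f-f(a))\geq v_p(f)+s$ for all $f\in M(G)$;
\item $w_s\big(\sum c_\nu(x-x(a))^\nu\big)=\min_\nu(v(c_\nu)+|\nu|s)$ for all $c_\nu\in K$.
\end{enumerate}
The first holds because $aq_s$ lies on $D_s(a)$, and the second is \eqref{eq:Gauss}. Let $U\subseteq G$ be a nonempty affine open set over $M$, so that the path lies in $\widehat U$. By (a), $w_s(f-f(a))\to\infty$ as $s\to\infty$, for $f\in M[U]$ and hence by linearity for $f\in K[U]$. This is continuity at $\infty$.

Let $t<\infty$, and let $M'\supseteq M(a)$ be any model with $t\in v(M')$. For $f\in M'(G)^\times$, the function $s\mapsto w_s(f)$ is $M'$-definable, hence piecewise affine. As $s$ tends to $t$ from a fixed side, it therefore has a limit $w_*(f)\in v(M'^\times)$. Then $w_*$ is a valuation on the field $M'(G)$ extending $v$, and it satisfies (a) and (b) over $M'$ with $s=t$. Embedding this valued field in $K$ over $M'$, we find $b\in G$ with $w_*(f)=v(f(b))$ for all $f\in M'(G)$. By (a), $b\models p|M$. By (b), $x(b)-x(a)\models\eta_t|M'$.

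If $t>0$, then (a) also gives $b\in D_t(a)=aN_t$, so $b\models aq_t|M'$ by the definition of $q_t$. If $t=0$, the residues $\bar x(b)$ are algebraically independent over $k_{M'}$. Then $b\models p|M'$ by Corollary~\ref{C:Dom}, and $p=aq_0$. In both cases $w_*$ agrees with $v_{aq_t}$ on $M'(G)$. As $M'$ was arbitrary, the path is continuous at $t$.
\end{proof}

\section{From the group path to an equivariant retraction}\label{S:Retract}
We recall the notion introduced in \cite[Definition 3.1]{HHS}.

\begin{definition}\label{D:Special}
Let $X$ be an $F$-definable subset of a variety $V$ over $F$. An \emph{$F$-definable special deformation retraction} of $\widehat X$ with final image $\Sigma$ is a continuous pro-$F$-definable map $\rho:[0,\infty]\times\widehat X\to\widehat X$ such that the maps $\rho_t=\rho(t,\cdot)$ satisfy:
\begin{enumerate}[(i)]
\item $\rho_\infty$ is the identity;
\item $\rho_0$ takes its values in $\Sigma$;
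\item every $\rho_t$ fixes $\Sigma$ pointwise;
\item every $\rho_t$ preserves $\widehat U\cap\widehat X$, for each Zariski open $U\subseteq V$;
\item $\rho_0\circ\rho_t=\rho_0$ for every $t$;
\item every $\rho_t$ preserves $X^\#$;
\item $\rho_0(X)=\rho_0(\widehat X)=\Sigma$;
\item there is an $F$-definable homeomorphism from $\Sigma$ onto a definable subset of $\Gamma^I$, with $I$ a finite $F$-definable set;
\item for $t<\infty$, all values of $\rho_t$ are Zariski generic in $X$.
\end{enumerate}
\end{definition}

To treat Theorems A and C together, keep $G$, $N$ and $p$ as in Section~\ref{S:Path}. Let $H\leq G$ be an $F$-definable group containing $N$ as a normal subgroup, with $\Lambda=H/N$ internal to $\Gamma$. Put
\[\Sigma=\{hp\mid h\in H\}\subseteq\widehat H.\]
The projection $\pi:H\to\Lambda$ induces an $F$-definable bijection $\Sigma\to\Lambda$, with inverse $hN\mapsto hp$. So $\Sigma$ is a $\Gamma$-internal group of Zariski generic types, and its left translations are homeomorphisms.

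We first dispose of condition (viii). For a general result of this kind see \cite{DHLY}. In our case one can argue by homogeneity.

\begin{lemma}\label{L:Embed}
The set $\Sigma$ satisfies condition \textup{(viii)}.
\end{lemma}

\begin{proof}
Let $E=F^{\alg}$. The functions $\tau_f(\sigma)=v_\sigma(f)$, for $f\in K(G)^\times$, separate the points of $\Sigma$ and generate its topology. Write $f$ as a quotient of elements of $E(G)\otimes_EK$ and apply \eqref{eq:maxmin}. This shows:
\begin{itemize}
\item[($*$)] each $\tau_f$ is a continuous function of finitely many $\tau_{f'}$ with $f'\in E(G)^\times$.
\end{itemize}
So the $\tau_{f'}$ separate points. By compactness, finitely many of them give a continuous $E$-definable bijection $\Phi:\Sigma\to Z\subseteq\Gamma^m$.

Let $n=\dim Z$, and call $\sigma$ \emph{generic} if $\Phi(\sigma)$ has o-minimal dimension $n$ over $E$. By cell decomposition, every $E$-definable function $Z\to\Gamma$ is continuous at such a point $\Phi(\sigma)$. By ($*$), so is $\Phi^{-1}$.

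Take independent generic $\sigma_0,\ldots,\sigma_n\in\Sigma$. Given $\sigma\in\Sigma$, some $\sigma_i$ remains generic over $\sigma$, since otherwise $(\sigma_0,\ldots,\sigma_n)$ would have dimension at most $n+(n+1)(n-1)<(n+1)n$. For this $i$, the product $\sigma_i\sigma$ is generic. So the continuous injection $\sigma\mapsto(\Phi(\sigma_i\sigma))_{i\leq n}$ has an everywhere continuous inverse. Its coordinates are of the form $\tau_f$. By ($*$), there is a finite $I\subseteq E(G)^\times$ such that $(\tau_f)_{f\in I}:\Sigma\to\Gamma^I$ is also a topological embedding. Closing $I$ under conjugation over $F$ makes both $I$ and this map $F$-definable.
\end{proof}

For $r,r'\in\widehat H$, let $r*r'\in\widehat H$ be the image of $r\otimes r'$ under multiplication.

\begin{theorem}\label{T:General}
The map $\rho(t,r)=r*q_t$ is an $F$-definable special deformation retraction of $\widehat H$ with final image $\Sigma$. It commutes with left and right translations by $H$, and $\rho(t,p_e)=q_t$.
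\end{theorem}

\begin{proof}
Given a formula $\phi(y,z)$, Theorem~\ref{T:Path} provides a formula $\psi(y,t,z)$ over $F$ expressing that $\phi(yy',z)\in q_t(y')$. Then $\phi(y,z)\in r*q_t$ if and only if $\psi(y,t,z)\in r$. So $\rho$ is pro-$F$-definable.

For continuity, it suffices to consider $(t,r)\mapsto r\otimes q_t$, since multiplication is a morphism. Let $U,U'\subseteq G$ be affine open sets over $M$ with $e\in U$, so that every $q_t$ lies in $\widehat U$. A regular function $f$ on $U'\times U$ belongs to $K[U']\otimes_MW$ for some finite-dimensional $W\subseteq M[U]$. Apply Lemma~\ref{L:Orth} to $W$ and the family $(v_{q_t})$. For $b\in\mathcal B$, write $f=\sum_jf_{b,j}\otimes b_j$ with $f_{b,j}\in K[U']$. Evaluating \eqref{eq:maxmin} at a realization of $r\in\widehat{U'}$ gives
\[v_{r\otimes q_t}(f)=\max_{b\in\mathcal B}\min_j\big(v_r(f_{b,j})+v_{q_t}(b_j)\big),\]
which is continuous in $(t,r)$.

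Condition (i) holds as $q_\infty=p_e$, and (vi) holds as $q_t\in N^\#$. For $t<\infty$ every translate of $q_t$ is Zariski generic, which gives (ix) and hence (iv). By Fact~\ref{F:Basic}(1), each $r\in\widehat H$ lies on a single coset $hN$, and then $r*p=hp$. This gives (ii) and (vii). It also gives (v), because $r*q_t$ lies on the same coset. Symmetry and the right invariance of $p$ give $hp*q_t=hp$, which is (iii). Condition (viii) is Lemma~\ref{L:Embed}.

Left equivariance is clear. Conjugation by $h\in H$ preserves $N$ and hence $p$, so it preserves $N_t$ and $q_t$. Thus $hq_t=q_th$, which gives right equivariance.
\end{proof}

The case $H=N$ is Theorem~C.

\begin{corollary}\label{C:Contract}
Let $N$ be a connected stably dominated $F$-definable subgroup of an algebraic group over $F$. Then $\widehat N$ has an $N$-equivariant $F$-definable special deformation retraction onto $\{p_N\}$.\qed
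\end{corollary}

The statement of Theorem~A presupposes the sequence \eqref{eq:Decomp}. In \cite[Section 3]{HHS} it is obtained from the following fact and the theory of limit stably dominated groups. We derive it from the fact alone.

\begin{fact}[{\cite[Corollary 6.19]{HrRi}}]\label{F:Abelian}
An abelian variety $A$ over $K$ has a connected stably dominated definable subgroup $N_A$ such that $A/N_A$ is $\Gamma$-internal.
\end{fact}

\begin{lemma}\label{L:Decomp}
A semi-abelian variety $S$ over $F$ has a unique connected stably dominated definable subgroup $N$ with $S/N$ internal to $\Gamma$. This subgroup is $F$-definable and Zariski dense in $S$.
\end{lemma}

\begin{proof}
Suppose that $N$ and $N'$ are two such subgroups. The type $p_{N'}$ is $N'$-invariant and lies on a single coset of $N$, so $N'\leq N$. This gives uniqueness, and hence $F$-definability. The quotient of $S$ by the Zariski closure of $N$ is a connected $\Gamma$-internal variety. It is a point, since an infinite variety maps definably onto $k$.

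For existence, write $S$ multiplicatively, as an extension over $K$ of an abelian variety $A$ by $T=\mathbb G_m^n$. By Hilbert's Theorem 90, $S$ is $T$-equivariantly birational to $A\times T$ over $A$. In these coordinates, translation by $z\in S$ has the form $(y,u)\mapsto(z_Ay,c_z(y)u)$, where $z_A$ is the image of $z$ in $A$ and $c_z$ is a rational map from $A$ to $T$.

For $\lambda\in A/N_A$, let $p_\lambda$ be the corresponding translate of $p_{N_A}$. It is Zariski generic by the first paragraph, applied to $A$. For $\gamma\in\Gamma^n$, let $\eta_\gamma\in\widehat T$ be the generic type of $\prod\gamma_i\OO$. The types $p_\lambda\otimes\eta_\gamma\in\widehat S$ are pairwise distinct, and $z$ permutes them by the definable rule
\[(\lambda,\gamma)\mapsto\big(z_A\lambda,\ \gamma+v_{p_\lambda}(c_z)\big).\]
Let $r$ be one of them and $N$ its stabilizer. Then $N$ is definable, and $S/N$ embeds definably in the $\Gamma$-internal set $(A/N_A)\times\Gamma^n$. So $r$ lies on a single coset $zN$, and $z^{-1}r$ is an $N$-invariant stably dominated type on $N$. We conclude by Fact~\ref{F:Basic}(3).
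\end{proof}

\begin{theorem}\label{T:Semiabelian}
Let $S$ be a semi-abelian variety over a valued field $F$, with $N$ and $\pi:S\to\Lambda$ as in \eqref{eq:Decomp}. Then $\rho(t,r)=r*q_t$ is an $S$-equivariant $F$-definable special deformation retraction of $\widehat S$, and $\pi$ induces a definable bijection from its final image onto $\Lambda$. For $t<\infty$, the type $\rho(t,p_e)=q_t$ is the generic type of the definable group $N_t\leq N$, which is connected, strongly stably dominated and Zariski dense in $S$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:Decomp}, Theorems~\ref{T:Path} and~\ref{T:General} apply with $G=H=S$.
\end{proof}

\begin{remark}
When the value group of $F$ is contained in $\mathbb R$, the descent to Berkovich spaces in \cite[Section 5]{HHS} uses only the statements of Theorems A and C. It therefore applies unchanged to the retractions constructed here.
\end{remark}

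\end{document}
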